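\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem*{Definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tw}{\widetilde{\omega}}
\newcommand{\ts}{\widetilde{s}}
\newcommand{\uq}{\underline{q}}

\begin{document}
\title{Decentralized Trading with Private Information and Vanishing Frictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} I ask whether anonymous pairwise trade among asymmetrically informed traders becomes ex post efficient as frictions vanish. Traders bargain over divisible Arrow securities, which they may sell short, until the market closes at a random date. A positive fraction of them observe a signal about the state. When there is no aggregate risk and the closing probability is small, every equilibrium is nearly efficient at the closing date. This holds for any finite numbers of states and signals, with heterogeneous preferences, and with no restriction on off-path beliefs. The result survives aggregate risk in several classes of markets, but can fail when the supply of securities depends on the signal.

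\section{Introduction}
Can traders share risk efficiently when they meet only in pairs and some know more than others? Do the losses from adverse selection disappear when search becomes cheap? In a centralized market, a public price passes on what informed traders know. An over-the-counter market has no such price. Wolinsky (1990) and Blouin and Serrano (2001) show that pairwise trade in an indivisible good can remain inefficient as frictions vanish. Golosov, Lorenzoni and Tsyvinski (2014, henceforth GLT) make assets divisible and reach a more optimistic conclusion. Their market closes with a fixed probability $\eta$ in each period, and the allocation approaches ex post efficiency if the market happens to stay open long enough.

These results concern different limits. GLT's theorem does not describe what traders typically consume, because the allocation might become nearly efficient only long after the expected closing date, which is of order $1/\eta$. To my knowledge, it has remained open whether divisibility restores efficiency in Wolinsky's limit, that is, whether the allocation \textit{at the closing date} is nearly efficient in all equilibria as $\eta\to0$.

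This paper answers that question for markets with short sales. A continuum of risk-averse traders hold Arrow securities. Some of them observe a signal about the state, and the others have partial information or none. Traders meet at random and make take-it-or-leave-it offers. Nobody observes a partner's preferences, portfolio or information, or what happens in other meetings.

Theorem \ref{T1} shows that, without aggregate risk, \textit{every} equilibrium is nearly ex post efficient when $\eta$ is small. The numbers of states and signals are arbitrary, and the informed fraction can be any positive number. Equilibria need not be stationary, and uninformed traders may interpret unexpected offers in any way.

The difficulty is that a patient trader cares little about her current portfolio, so that portfolio need not indicate which offers she accepts. I work instead with her expected marginal utility at the closing date. At suitable early dates, this quantity is almost unaffected by a few periods without a match. A trader can therefore spend these periods on any other activity and then return to her equilibrium strategy. This forces informed traders to agree on a price, and it lets everyone else discover that price and trade at it. Market clearing then leaves no room for imperfect risk sharing.

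Theorem \ref{T2} allows aggregate risk when the distribution of preferences and endowments does not depend on the signal. It covers arbitrary preferences with two signals, and constant absolute risk aversion with any number of signals. Proposition \ref{P2} shows that efficiency can fail when endowments do depend on the signal. Theorem \ref{T3} returns to GLT's setting, with fixed frictions and no short sales, and extends their long-run theorem from two states and two signals to any finite numbers.

Section \ref{S2} describes the market. Section \ref{S3} proves the main result. Section \ref{S4} treats aggregate risk and short-sale constraints, and Section \ref{S5} lists what remains unresolved.

\paragraph{Related Literature:} The closest work is GLT. They study two states, two signals, a common utility function and symmetric endowments. I use their trading protocol, and I take from them the idea that small offers are cheap experiments. Their argument rests on the convergence of a trader's continuation value to the utility of her current portfolio. The bound behind this convergence deteriorates as $\eta\to0$, so Theorem \ref{T1} needs a different argument.

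For an indivisible good, Serrano and Yosha (1993) obtain positive results when only one side of the market has uninformed traders. Camargo, Gerardi and Maestri (2020) show that all equilibria become efficient when every seller knows the state and the uninformed buyers make the offers. Here there are many assets, informed traders also make offers, and no trader knows whether her partner is informed. Reny and Perry (2006) and Ostrovsky (2012) obtain information aggregation in centralized mechanisms.

Several other ingredients of my proofs are known. Reaching a budget set through many small trades goes back to Gale (1986), whose market has neither discounting nor common values. Summing the increments of a monotone continuation value is a device used by GLT, and by Pei (2024) to bound how often a player cooperates. I apply it to the logarithm of that value. The last step of the proof of Theorem \ref{T1} adapts the no-trade argument of Milgrom and Stokey (1982).

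\section{The Baseline Model}\label{S2}
Nature draws a signal $\ts$ from a finite set $S$, with probabilities $\mu(s)>0$. It then draws a state $\tw$ from a finite set $\Omega$, according to a full-support distribution $\phi_{\ts}$. A \textit{portfolio} $x\in\R^\Omega$ pays $x(\omega)$ in state $\omega$. I write $|x|$ for its maximum norm, $\one$ for the vector of ones, and $d(x)\equiv\max x-\min x$ for its \textit{spread}.

There is a unit mass of traders. Given the signal $s$, their types are drawn from a finite set $\Theta$ according to $f(\cdot|s)$, independently of each other and of the state. Type $\theta$ has an endowment $e_\theta\in\R^\Omega$ and a twice continuously differentiable utility function $u_\theta:\R\to\R$. For some constants $0<a\le A$,
\begin{equation}\label{ara}
u_\theta'>0\quad\text{and}\quad a\le -u_\theta''/u_\theta'\le A .
\end{equation}
For each $s$ there is an \textit{informed type} $\theta_s$, which has positive probability under $s$ and under no other signal. Let $\alpha\equiv\min_s f(\theta_s|s)>0$. The aggregate endowment is $\overline e_s\equiv\sum_\theta f(\theta|s)e_\theta$. There is \textit{no aggregate risk} if every $\overline e_s$ is a multiple of $\one$.

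Time is indexed by $t=0,1,\ldots$, and $x_t$ is a trader's portfolio at the start of date $t$. At that point the market closes with probability $\eta\equiv1-\gamma\in(0,1)$. If it stays open, each trader is matched with a random partner with probability $\lambda\in(0,1)$, and is otherwise \textit{idle}. A fair coin selects the proposer in each pair. She offers a net trade $z\in Z$. If the responder accepts, the proposer receives $z$ and the responder receives $-z$. A trader's payoff is $u_\theta(x_T(\tw))$, where $T$ is the closing date.

The offer set $Z$ is a Borel subset of the cube $[-1,1]^\Omega$ that contains $0$. Its \textit{mesh} is the largest distance from a point of the cube to $Z$. The whole cube is allowed and has mesh zero.

A trader's history $h_t$ consists of her type and what happened to her before date $t$. A strategy, common to all traders, specifies a lottery over offers and an acceptance rule after each history, in a measurable way. I identify the distribution of histories in the population with the law of one trader's history given the signal. A strategy therefore determines, recursively, the distribution $\nu_t^s$ of offers and the probability $\pi_t^s(z)$ that a random responder accepts $z$. A single trader takes $(\nu,\pi)$ as given, and her partners are independent draws given $s$. Net trades sum to zero, so
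\begin{equation}\label{clear}
\E[x_t\mid \ts=s]=\overline e_s\quad\text{for all } t \text{ and } s.
\end{equation}
Let $V_t^s(x)$ be the supremum of the payoffs that type $\theta_s$ can obtain from the start of date $t$ with portfolio $x$.

\begin{Definition}
A strategy is an equilibrium if, at every date $t$ and after almost every history,
\begin{itemize}
\item[(i)] the trader's continuation strategy is optimal given her posterior belief, and
\item[(ii)] type $\theta_s$ accepts every $z\in Z$ with $V^s_{t+1}(x_t-z)>V^s_{t+1}(x_t)$.
\end{itemize}
\end{Definition}
This asks less than perfect Bayesian equilibrium, since it leaves the other types' responses to off-path offers free. Appendix \ref{AA} proves the following.

\begin{Proposition}\label{P1}
An equilibrium exists whenever $Z$ is finite.
\end{Proposition}

An allocation is \textit{ex post efficient} if it is Pareto efficient when the signal is public. This means that, given the signal, all traders have proportional vectors of marginal utilities.

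\begin{Definition}
An equilibrium is $\varepsilon$-efficient if there are vectors $m_s\in\R^\Omega_{++}$ such that
\[
\Pr\Big(d\big(\log u_\theta'(x_T)-\log m_{\ts}\big)>\varepsilon\Big)\le\varepsilon,
\]
where functions are applied coordinatewise. The market is asymptotically efficient if, for every $\varepsilon>0$, all equilibria are $\varepsilon$-efficient once $\eta$ and the mesh of $Z$ are small enough.
\end{Definition}

\subsection{Examples of Information Structures}
In GLT's information structure, a type consists of an endowment and a message. The message reveals the signal with probability $\alpha$ and is blank otherwise. My formulation also lets the remaining traders receive noisy messages of different precisions. It lets information be correlated with preferences and endowments, as when only dealers are informed. If $S$ is a singleton, the model is an exchange economy with privately known characteristics.

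\subsection{Discussion of Modeling Assumptions}
Any other finite bound on the size of a trade can be reduced to one by a change of units. Unlike GLT, I allow short sales and assume that $\lambda<1$. Short sales ensure that a trading plan remains feasible after a small change in the trader's portfolio. The assumption $\lambda<1$ ensures that a spell of idle dates is always on the equilibrium path. It holds, for example, when each trader is matched only if a Poisson clock has rung during the period.

\section{Efficiency of Markets with Small Frictions}\label{S3}
Without aggregate risk, efficiency requires everyone to hold a riskless portfolio. Private information works against this in two ways. Informed traders want to bet against the others, and the others may refuse insurance because they suspect such a bet. Neither force leaves traders exposed to the state when frictions are small.

\begin{Theorem}\label{T1}
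Suppose there is no aggregate risk. For every $\varepsilon>0$ there is $\eta^*>0$ such that, if $\eta$ and the mesh of $Z$ are less than $\eta^*$, then $\Pr(d(x_T)>\varepsilon)\le\varepsilon$ in every equilibrium. In particular, the market is asymptotically efficient.
\end{Theorem}

To see why, note that a trader can refuse all trades, so her continuation value rises in expectation. A bounded process with this property can move substantially only a limited number of times. Hence there are early dates at which a short idle spell hardly matters to anyone. At such a date, informed traders accept small offers that favor them at their own marginal valuation. Almost nobody accepts small offers that favor the proposer at that valuation, since informed traders would otherwise make these offers. The valuation thus acts as a price, and any trader can learn it from the answers to a few tiny offers.

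Every trader can then exchange her portfolio for a riskless one of the same value. She bears risk only if it raises her expected consumption. Expected consumption cannot rise in the aggregate, so almost nobody bears risk. This last step would fail if a vanishing group of traders held a non-vanishing amount of risk. Lemmas \ref{L1} to \ref{L3} rule this out.

\paragraph{Proof of Theorem \ref{T1}:} The proof has six lemmas. None of them uses the absence of aggregate risk. Throughout, $\eta\le1/2$, and $C$ denotes constants that depend only on $(\mu,\phi,f,u,e,\lambda)$ and on $a$ and $A$.

By (\ref{ara}), $u_\theta$ is bounded above. Normalize its supremum to zero and call $\ell_\theta\equiv-u_\theta>0$ the \textit{loss}. Omitting the type, for $h\ge0$ we have
\begin{equation}\label{exp}
e^{-Ah}\le\frac{u'(c+h)}{u'(c)}\le e^{-ah},\qquad e^{-Ah}\le\frac{\ell(c+h)}{\ell(c)}\le e^{-ah},\qquad u'\le A\ell .
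\end{equation}

Fix an equilibrium, and generate histories as if the market never closed. Let $T_t$ be an independent date with $\Pr(T_t=t+j)=\eta\gamma^j$, chosen to equal $T$ when $T\ge t$. Let $c_t\equiv x_{T_t}(\tw)$. For $Q\subset S$, define
\begin{align*}
X_t(Q)&\equiv\E[1\{\ts\in Q\}\ell(c_t)\mid h_t], &
D_t(\omega)&\equiv\E[1\{\tw=\omega\}u'(c_t)\mid h_t],\\
L_t(y,Q)&\equiv\E[1\{\ts\in Q\}\ell(y(\tw))\mid h_t]. &&
\end{align*}
Thus $X_t\equiv X_t(S)$ is the continuation loss, and $\Lambda_t\equiv L_t(x_t,S)$ is the loss from never trading again. By definition and by optimality,
\begin{equation}\label{rec}
X_t=\eta\Lambda_t+\gamma\E[X_{t+1}\mid h_t]\quad\text{and}\quad X_t\le\Lambda_t .
\end{equation}
It follows that $X_t$ is a supermartingale. Next, $\ell(c)\ge a\ell(0)\max\{-c,0\}$, and each state has probability bounded away from zero under each signal. So the expected loss bounds the expected short positions, and (\ref{clear}) then bounds the expected long positions. Therefore, for all $t$,
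\begin{equation}\label{mom}
\E X_t\le C,\qquad \E|D_t|\le C,\qquad \E|x_{T_t}|\le C,\qquad \E|x_t|\le C(1+\E\Lambda_t).
\end{equation}

For a process $Y$, let $Y_t^{(k)}$ be the value of $Y_{t+k}$ at the history formed by $h_t$ and $k$ idle dates. These idle dates have probability $(1-\lambda)^k$, independently of $(\ts,h_t)$. They do not change beliefs, and for every Borel set $F$,
\begin{equation}\label{idle}
\Pr\big((Y_t,Y_t^{(k)})\in F\big)\le(1-\lambda)^{-k}\Pr\big((Y_t,Y_{t+k})\in F\big).
\end{equation}
A trader who deviates for $k$ dates after $h_t$ can \textit{resume}: she follows the equilibrium strategy as if she had been idle at those dates. Given the signal, her later net trades have the same law as after a true idle spell.

Let $B\equiv Ae^A/2$ and
\[
\Gamma(D,z)\equiv D\cdot z-B|z|^2\,D\cdot\one .
\]
Taylor's formula gives $\ell(c+h)\le\ell(c)-u'(c)(h-Bh^2)$ for $|h|\le1$. Hence an informed trader who resumes with an extra position $z$, where $|z|\le1$, has a loss of at most $X_t^{(k)}-\Gamma(D_t^{(k)},z)$. Her value after rejecting an offer at date $t$ is $-X_t^{(1)}$, by condition (i). Condition (ii) thus implies:
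\begin{equation}\label{acc}
\text{an informed trader accepts $z$ at date $t$ whenever } \Gamma(D_t^{(1)},-z)>0 .
\end{equation}

The first lemma shows that each security can always be sold, though perhaps at a poor price.

\begin{Lemma}\label{L1}
There are constants $\kappa,g\in(0,1)$ with the following properties.
\begin{itemize}
\item[(a)] Let $K\equiv[\kappa,1/\kappa]^\Omega$. Then $\Pr(D_t^{(1)}\in K\mid\theta_s)\ge1/2$ for all $t$ and $s$.
\item[(b)] If the mesh is below $g/3$, then for each $\omega$ there is $z^\omega\in Z$ such that $z^\omega(\omega')\ge g$ for all $\omega'\ne\omega$, and $\pi_t^s(z^\omega)\ge\alpha/2$ for all $t$ and $s$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $W_t\equiv\E[\,|x_{T_t}|\mid h_t]$. By (\ref{exp}) and Jensen's inequality, $D_t(\omega)\ge e^{-AW_t}/C$. By (\ref{mom}) and (\ref{idle}), both $W_t^{(1)}$ and $|D_t^{(1)}|$ have mean at most $C$ given $\theta_s$. Markov's inequality gives (a).

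Let $\uq\equiv\kappa^2/|\Omega|$, $r\equiv\min\{1,\uq/(8B)\}$ and $g\equiv3r\uq/8$. Let $\one_\omega$ be the unit vector of state $\omega$. Choose $z^\omega\in Z$ within $g/3$ of $r(\uq\one/2-\one_\omega)$. Its coordinates other than $\omega$ are at least $g$, and $|z^\omega|\le r$. If $D\in K$, every coordinate of $q\equiv D/(D\cdot\one)$ is at least $\uq$. So $-q\cdot z^\omega\ge g>Br^2$, and $\Gamma(D,-z^\omega)>0$. Part (b) follows from (a) and (\ref{acc}).
\end{proof}

From now on the mesh is below $g/3$. Let $d_t\equiv d(x_t)$, $\xi\equiv ag/2$, and
\[
b_t\equiv\E\min\{1,\eta e^{\xi d_t}\}+\eta\E\Lambda_t .
\]

\begin{Lemma}\label{L2}
$\sum_{t\le1/\eta}b_t\le C$.
\end{Lemma}
\begin{proof}
Let $\omega$ maximize $x_t(\omega)$. Suppose the trader rejects all offers, and proposes $z^\omega$ until it has been accepted $\lfloor d_t/2\rfloor$ times. After $j$ acceptances, every coordinate of her portfolio is at least $\min x_t+jg$. For coordinate $\omega$, this is because $d_t-j\ge j\ge jg$. At each date she trades with probability at least $\lambda\alpha/4$, whatever the signal and the past. Let $\chi\equiv1-(1-e^{-ag})\lambda\alpha/4$. If the market closes $k$ dates later, her expected loss is at most $\ell(\min x_t)(e^{-ag\lfloor d_t/2\rfloor}+\chi^k)$.

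Sum over $k$ with weights $\eta\gamma^k$, and use $\ell(\min x_t)\le C\Lambda_t$. Optimality gives $X_t\le C(e^{-\xi d_t}+\eta)\Lambda_t$, and hence
\[
\min\{1,\eta e^{\xi d_t}\}\le C\eta\Lambda_t/X_t .
\]
By (\ref{rec}), Jensen's inequality and $-\log\gamma\le2\eta$,
\[
\E[\eta\Lambda_t/X_t]\le\E\log X_t-\E\log X_{t+1}+2\eta .
\]
We have $|\E\log X_t|\le C$ by (\ref{mom}) and the inequality $\log X_t\ge\log\ell(0)-AW_t$. So the right side sums to at most $C$ over $t\le1/\eta$. The same is true of $\eta\E\Lambda_t=\E X_t-\E X_{t+1}+\eta\E X_{t+1}$.
\end{proof}

Now fix $\delta\in(0,1/2)$ and a sequence of equilibria along which $\eta$ and the mesh tend to zero. I suppress the index of the sequence. All limits are taken along it, and the constants $C$ do not depend on $\delta$.

\begin{Lemma}\label{L3}
One can select a date $t$ in each equilibrium, far enough along the sequence, so that:
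\begin{itemize}
\item[(a)] $\eta t\le\delta$, and $\E\Lambda_t$ is bounded along the sequence;
\item[(b)] for some $M$, $\limsup\E[(1+d_t)1\{|x_t|>M\}]\le13\delta$;
\item[(c)] if $Y$ is any of the processes $X(Q)$ or $D(\omega)$, then $Y_{t+j}^{(k)}-Y_t\to0$ in probability for all fixed $j,k\ge0$.
\end{itemize}
\end{Lemma}
\begin{proof}
For each process in (c), $\gamma^\tau Y_\tau$ is a nonnegative supermartingale. So $\widehat Y_\tau\equiv\gamma^\tau Y_\tau/(1+\gamma^\tau Y_\tau)$ is a supermartingale in $[0,1]$. The identity
\[
(\widehat Y_{\tau+1}-\widehat Y_\tau)^2=\widehat Y_{\tau+1}^2-\widehat Y_\tau^2+2\widehat Y_\tau(\widehat Y_\tau-\widehat Y_{\tau+1})
\]
gives $\sum_\tau\E(\widehat Y_{\tau+1}-\widehat Y_\tau)^2\le3$. Let $v_\tau$ be the sum of these expected squared increments over the finitely many processes. Then $\sum_\tau v_\tau\le C$.

Let $J\equiv\lceil C/\delta\rceil$, with $C$ from Lemma \ref{L2}, and let $N_0\equiv\lfloor\delta2^{-J}/\eta\rfloor$. The $J$ blocks $[2^iN_0,2^{i+1}N_0)$ with $0\le i<J$ are disjoint and lie below $\delta/\eta$. In one of them, say $[N,2N)$, the $b_\tau$ sum to at most $\delta$. At most a third of its dates have $b_t>3\delta/N$. At most a third have $\sum_{0\le j<\lfloor\sqrt N\rfloor}v_{t+j}>3C/\sqrt N$. Select any other date $t$ in the block. Then $\eta t\le\delta$, $tb_t\le6\delta$, and $\eta t$ is bounded away from zero. So $b_t/\eta$ is bounded, which proves (a).

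For (b), note that $d_t\le C+2t$. Splitting according to whether $\eta e^{\xi d_t}\ge1$, we obtain
\[
\E[d_t1\{d_t>M'\}]\le(C+2t)b_t+\frac{b_t}{\eta}\sup_{r>M'}re^{-\xi r}.
\]
For large $M'$, the limit superior of the right side is below $12.5\delta$. By (a) and (\ref{mom}), $\E|x_t|$ is bounded. So we can choose $M$ with $(1+M')\Pr(|x_t|>M)\le\delta/2$. This proves (b).

Since $N\to\infty$, the choice of $t$ gives $\widehat Y_{t+j}-\widehat Y_t\to0$ in probability for each fixed $j$. The means of $Y_t$ are bounded, $\gamma^t\ge1/2$, and $\gamma^j\to1$. Hence $Y_{t+j}-Y_t\to0$ in probability. Applying (\ref{idle}) at date $t+j$ gives (c).
\end{proof}

For the rest of the proof, $t$ is the selected date. For a fixed $z$ in the cube, ``offering $z$'' and $\pi^s_{t+j}(z)$ refer to elements of the sets $Z$ that converge to $z$. I use the following fact. If $p\ne p'$ are probability vectors, there are arbitrarily small $z$ with
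\begin{equation}\label{sep}
\Gamma(p,-z)>0\quad\text{and}\quad\Gamma(p',z)>0 .
\end{equation}
Indeed, take a small positive multiple of any $v$ with $p\cdot v<0<p'\cdot v$.

\begin{Lemma}\label{L4}
Along a subsequence, there are probability vectors $p_s\ge\uq\one$ such that, for all $s$, all fixed $j\ge0$, and all $z$ in the cube:
\begin{itemize}
\item[(a)] if $\Gamma(p_s,-z)>0$, then $\liminf\pi^s_{t+j}(z)\ge\alpha/2$;
\item[(b)] if $\Gamma(p_s,z)>0$, then $\pi^s_{t+j}(z)\to0$.
\end{itemize}
\end{Lemma}
\begin{proof}
Fix $s$. By (\ref{mom}), we may assume that the law of $D_t$ given $\theta_s$ converges weakly to some $\rho$. By Lemma \ref{L3}(c), so does the law of each $D_{t+j}^{(k)}$. Let $R$ be the intersection of $K$ with the support of $\rho$. Lemma \ref{L1}(a) gives $\rho(R)\ge1/2$. By (\ref{acc}) and weak convergence,
\begin{equation}\label{port}
\liminf\pi_{t+j}^s(z)\ge\alpha\,\rho\{D:\Gamma(D,-z)>0\}.
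\end{equation}

Suppose that $\Gamma(D,z)>0$ for some $D\in R$. Let an informed trader abstain from trade at dates $t,\ldots,t+j$, except that she offers $z$ if she proposes at date $t+j$. She then resumes. Optimality requires
\[
X_t\le(1-\gamma^{j+1})\Lambda_t+\gamma^{j+1}\Big(X_t^{(j+1)}-\frac\lambda2\,\pi^s_{t+j}(z)\,\Gamma(D_t^{(j+1)},z)\Big).
\]
By Lemma \ref{L3}, the positive part of $\pi^s_{t+j}(z)\Gamma(D_t^{(j+1)},z)$ tends to zero in probability. Because $D$ is in the support of $\rho$, the second factor exceeds a positive constant with probability bounded away from zero. Therefore $\pi^s_{t+j}(z)\to0$.

If two points of $R$ were not proportional, (\ref{sep}) would give an offer whose acceptance probability tends to zero and, by (\ref{port}), is bounded away from zero. So all points of $R$ are multiples of one probability vector $p_s$. Both claims follow, and $p_s\ge\uq\one$ because $R\subset K$.
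\end{proof}

Pass to this subsequence. Partition $S$ into \textit{cells}, the maximal sets on which $p_s$ is constant, and write $p_Q$ for the price in cell $Q$. The next lemma says that, cell by cell, a trader does as well as if she could trade freely at that price.

\begin{Lemma}\label{L5}
Let $Q$ be a cell. Let $w$ be a function of $h_t$ that is bounded uniformly along the sequence and satisfies $p_Q\cdot w\le0$. Then the positive part of $X_t(Q)-L_t(x_t+w,Q)$ tends to zero in probability.
\end{Lemma}
\begin{proof}
First let $w$ be a fixed vector with $p_Q\cdot w<0$, and fix $\epsilon\in(0,1)$. For each other cell $Q'$, choose a \textit{test offer} that satisfies (\ref{sep}) for $(p_Q,p_{Q'})$ and has norm below $\epsilon/|S|$. Choose an integer $n$ with $|w/n|\le1$ and $\Gamma(p_Q,-w/n)>0$. Choose $k$ so that $k$ independent trials with success probability $\lambda\alpha/5$ yield at least $n$ successes with probability above $1-\epsilon/|S|$.

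Consider the following deviation at date $t$. The trader devotes $k$ dates to each test offer, and proposes it until it is accepted once. Let $k'$ be the total length of these tests. If some test offer is never accepted, she resumes at date $t+k'$. Otherwise she spends $k$ more dates proposing $w/n$ until it is accepted $n$ times, and never trades afterward. She makes no other trades during these stages.

By Lemma \ref{L4}, the following statements hold far enough along the sequence. Under each signal in $Q$, with probability at least $1-\epsilon$ she stops trading within $\epsilon$ of $x_t+w$. Under each other signal, she resumes with probability at least $1-\epsilon$. Whenever she resumes, her portfolio is within $\epsilon$ of $x_t$. As long as she has not resumed, it is within $|w|+1$ of $x_t$. The market closes during these stages with probability at most $\eta|S|k$. Optimality and (\ref{exp}) therefore give
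\[
X_t\le e^{A\epsilon}\Big(L_t(x_t+w,Q)+X_t^{(k')}(S\setminus Q)+\epsilon X_t^{(k')}(Q)\Big)+(\epsilon+\eta|S|k)\,e^{A(|w|+1)}\Lambda_t .
\]
Subtract $X_t(S\setminus Q)$, and use Lemma \ref{L3}(c) and $X_t\le\Lambda_t$. Up to a term that vanishes in probability,
\[
X_t(Q)-L_t(x_t+w,Q)\le Ce^{A|w|}\epsilon\Lambda_t .
\]
Since $\E\Lambda_t$ is bounded and $\epsilon$ is arbitrary, the claim holds for this $w$.

A bounded subset of $\{w:p_Q\cdot w\le0\}$ lies within $\epsilon$ of a finite subset of $\{w:p_Q\cdot w<0\}$. Moving $w$ by $\epsilon$ changes $L_t(x_t+w,Q)$ by a factor of at most $e^{A\epsilon}$. The general case follows.
\end{proof}

It remains to aggregate these inequalities. Let $\widetilde Q$ be the cell of $\ts$. A \textit{benchmark} consists of vectors $m_Q\in[1/C,C]^\Omega$ and a portfolio $y$, which is a function of $(\theta,x_t,\widetilde Q)$, such that
\begin{itemize}
\item[(B1)] $p_{\widetilde Q}\cdot y=p_{\widetilde Q}\cdot x_t$;
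\item[(B2)] $u_\theta'(y)$ is proportional to $m_{\widetilde Q}$;
\item[(B3)] $\E\big[m_{\widetilde Q}(\tw)\big(\overline e_{\ts}(\tw)-y(\tw)\big)\big]=0$.
\end{itemize}
Let $\psi(r)\equiv\int_0^{|r|}(1-e^{-ah})\,dh$. Integrating the bounds on $u'$ in (\ref{exp}), and using $e^{ah}-1\ge1-e^{-ah}$ when $c<c'$, gives
\begin{equation}\label{tan}
u'(c')\psi(c-c')\le u'(c')(c-c')+\ell(c)-\ell(c')\quad\text{for all }c,c'\in\R .
\end{equation}

\begin{Lemma}\label{L6}
For every benchmark and every $\varepsilon>0$, $\limsup\Pr(|x_T-y|>\varepsilon)\le C\delta\,(1+1/\psi(\varepsilon))$.
\end{Lemma}
\begin{proof}
Write $m$ for $m_{\widetilde Q}(\tw)$, and let $H\equiv\{|x_t|\le M\}$, with $M$ from Lemma \ref{L3}(b). Condition (B2) and (\ref{exp}) give $d(y)\le C$. By (B1), all coordinates of $y$ lie between $\min x_t-C$ and $\max x_t+C$.

On $H$, therefore, $y$ and $X_t$ are bounded, and the factor of proportionality in (B2) is bounded away from zero. Apply (\ref{tan}) with $c=c_t$ and $c'=y(\tw)$, and divide by this factor, which depends only on $(h_t,\widetilde Q)$. Lemma \ref{L5} and bounded convergence give
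\begin{equation}\label{onH}
\E[m\,\psi(c_t-y(\tw))1_H]\le\E[m\,(c_t-y(\tw))1_H]+o(1).
\end{equation}
By (\ref{clear}) and (B3), $\E[m\,(c_t-y(\tw))]=0$. So the expectation on the right side of (\ref{onH}) equals $\E[m\,(y(\tw)-c_t)1_{H^c}]$.

To bound it, let $\Delta\equiv\max\{\min x_t-c_t,0\}$, so that $y(\tw)-c_t\le C+d_t+\Delta$. We have $\ell(c_t)\ge a\Delta\,\ell(\min x_t)$ and $X_t\le\ell(\min x_t)$. Hence $\E[\Delta\mid h_t]\le1/a$. By Lemma \ref{L3}(b), the limit superior of (\ref{onH}) is at most $C\delta$.

Given the signal, the state is independent of $(x_t,x_{T_t},y)$ and has full support. Markov's inequality therefore gives
\[
\limsup\Pr\big(H\cap\{|x_{T_t}-y|>\varepsilon\}\big)\le C\delta/\psi(\varepsilon).
\]
Finally, $\limsup\Pr(H^c)\le13\delta$ and $\Pr(T\ne T_t)\le\eta t\le\delta$.
\end{proof}

Suppose that Theorem \ref{T1} fails for some $\varepsilon$. Then there is a sequence of equilibria as above with $\Pr(d(x_T)>\varepsilon)>\varepsilon$. Take $m_Q\equiv\one$ and $y\equiv(p_{\widetilde Q}\cdot x_t)\one$. Conditions (B1) and (B2) are immediate. Without aggregate risk, $\E[y\mid\ts=s]=(p_s\cdot\overline e_s)\one=\overline e_s$, which gives (B3). Since $d(x_T)\le2|x_T-y|$, Lemma \ref{L6} implies $\varepsilon\le C\delta(1+1/\psi(\varepsilon/2))$. This is false for small $\delta$. The last sentence of the theorem follows from $d(\log u'(x))\le A\,d(x)$. \qed

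\section{Markets with Aggregate Risk or Short-Sale Constraints}\label{S4}
With aggregate risk, a security can be expensive because its state is likely or because it is scarce. My next result assumes that the signal carries no news about preferences or supply.

\begin{Theorem}\label{T2}
Suppose the distribution of $(u_\theta,e_\theta)$ is the same under every signal. The market is asymptotically efficient if either (i) $|S|\le2$, or (ii) every type has constant absolute risk aversion.
\end{Theorem}

The proof is in Appendix \ref{AB}. With two signals, the price either reveals the signal or does not depend on it. In the first case, every trader can reach her full-information demand. In the second, she can value her endowment at a known price from the outset. Under (ii), efficient risk sharing does not depend on wealth, so it does not matter how much the price reveals.

The same proof shows that Gale's (1986) Walrasian conclusion holds approximately in this market when there are no common values.

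\begin{Corollary}\label{C1}
Suppose $|S|=1$, and fix $\varepsilon>0$. If $\eta$ and the mesh are small enough, then for every equilibrium there is a Walrasian allocation $(y^*_\theta)$ of the initial endowments with $\E|x_T-y_\theta^*|\le\varepsilon$.
\end{Corollary}

The first hypothesis of Theorem \ref{T2} cannot be dropped. As in Grossman and Stiglitz (1980), uncertain supply can hide the signal.

\begin{Proposition}\label{P2}
There is a market with two signals and constant absolute risk aversion that is not asymptotically efficient.
\end{Proposition}
\begin{proof}
Let $\Omega=S=\{1,2\}$, with $\mu$ uniform and $\phi_1\ne\phi_2$. Everyone has utility $-e^{-c}$. Under signal $s$, half of the traders have type $\theta_s$ and endowment $\log\phi_s$. The others have an uninformed type with endowment $0$. An informed trader's payoff from a total net trade $w$ is $-\sum_\omega e^{-w(\omega)}$ under both signals.

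Consider also the market with one signal, state distribution $\overline\phi\equiv(\phi_1+\phi_2)/2$, and two equally likely types: an informed one with endowment $\log\overline\phi$, and another with endowment $0$. For any $\eta$ and finite $Z$, it has an equilibrium by Proposition \ref{P1}. Let $\theta_1$ and $\theta_2$ copy its first type, and let the uninformed copy its second. Then $(\nu,\pi)$ does not depend on the signal, and the uninformed keep their prior. Every type faces the same problem as the type she copies, so this is an equilibrium.

Suppose it is $\varepsilon$-efficient with $\varepsilon<1/8$. Then there are numbers $k_s$ such that, given $s$ and either type present under $s$, $|x_T(1)-x_T(2)-k_s|\le\varepsilon$ with probability above $1/2$. Net trades have the same law under both signals. For the uninformed, this gives $|k_1-k_2|\le2\varepsilon$. For the informed, it gives $|k_1-o_1-k_2+o_2|\le2\varepsilon$, where $o_s\equiv\log(\phi_s(1)/\phi_s(2))$. Hence $\varepsilon\ge|o_1-o_2|/4>0$.
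\end{proof}

I now turn to GLT's own setting, which I call the \textit{constrained market}. Endowments are strictly positive. Any offer in $\R^\Omega$ is allowed, but no trader may propose or accept a trade that leaves her with a negative position. Each $u_\theta$ is continuously differentiable, strictly increasing and strictly concave on $(0,\infty)$. It is bounded above and tends to $u_\theta(0)=-\infty$ at zero. The closing probability is fixed, and $\lambda=1$ is allowed.

\begin{Theorem}\label{T3}
Consider a constrained market without aggregate risk. In every equilibrium in which $(x_t)_{t\ge0}$ is uniformly integrable, $d(x_t)\to0$ in probability as $t\to\infty$.
\end{Theorem}

The proof is in Appendix \ref{AC}. The integrability condition corresponds to GLT's uniform market clearing. Theorem \ref{T3} removes their restrictions to two states, two signals, a common utility function and symmetric endowments. The main complication is that delay is now costly, so two signals with the same price can still cause adverse selection through the speed at which offers are accepted. The proof shows that such differences either fade or can be learned.

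\section{Concluding Remarks}\label{S5}
When assets are divisible and frictions are small, any positive mass of informed traders provides the market with a price that everyone can discover privately. Without aggregate risk, this is enough for efficient risk sharing in every equilibrium. I close with three limits of the analysis.

\paragraph{Information Rents:} With common values, the theorems concern efficiency and do not determine the distribution of wealth. Informed traders may profit in the first meetings. I do not claim that the allocation approaches the rational expectations equilibrium of the initial endowments.

\paragraph{Short Sales:} I have not proved Theorem \ref{T1} for the constrained market. There, a patient trader may plan to pass close to the boundary of the orthant. A small trade could make that plan infeasible, so (\ref{acc}) may fail.

\paragraph{Aggregate Risk with Many Signals:} Theorem \ref{T2} leaves open the case of general preferences with three or more signals. The proof still works if prices separate all signals or none. If they separate only some, early trades may correlate wealth with the signal inside a cell, and I do not know whether a benchmark then exists.

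\appendix
\section{Proof of Proposition \ref{P1}}\label{AA}
The argument uses truncations, as in Fudenberg and Levine (1983). Forbid trade from date $N$ on. There are then finitely many decision nodes, and $(\nu,\pi)$ is continuous in the strategy $\sigma$.

Given $\sigma$, attach weights on signals to each node of type $\theta$. The weight of $s$ is $\mu(s)f(\theta|s)$ times the probabilities, under $s$, of the chance moves and partners' moves recorded at that node. At nodes of type $\theta_s$, put weight one on $s$ instead. Define the value of an action as the highest weighted expected utility over continuation plans that start with it. These values are continuous in $\sigma$. By Kakutani's theorem, some strategy $\sigma^N$ uses only actions of highest value given $\sigma^N$. By backward induction, it is optimal from date $0$ for every type, and from every node of an informed type.

Pass to a subsequence along which $\sigma^N$ converges at every node to some $\sigma$. Then $(\nu,\pi)$ converges at every date. Start either at date $0$ or at a node of an informed type. Losses are nonnegative, so by Fatou's lemma the loss of $\sigma$ is at most the limit inferior of the losses of $\sigma^N$. A plan that stops trading at date $k$ is feasible for $N\ge k$, and its loss is continuous in $(\nu,\pi)$. So $\sigma$ is at least as good as every such plan.

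Now take any plan with finite loss. It satisfies $\sum_k\gamma^k\E\ell(x_k(\tw))<\infty$. Stopping it at date $k$ raises its loss by at most a constant times $\gamma^k\E\ell(x_k(\tw))$, which tends to zero. Hence $\sigma$ is optimal. Optimality from date $0$ gives condition (i), and optimality at the nodes of informed types gives condition (ii). \qed

\section{Proofs of Theorem \ref{T2} and Corollary \ref{C1}}\label{AB}
Take any sequence of equilibria along which $\eta$ and the mesh vanish. Fix $\delta$, and select dates, prices and cells as in Section \ref{S3}. Write $\overline e$ for the common aggregate endowment. In each of three cases, I find a portfolio $y$ that satisfies (B2) and the conclusion of Lemma \ref{L6}. This proves Theorem \ref{T2} by contradiction, because $\delta$ is arbitrary and
\[
d\big(\log u'(x_T)-\log m_{\widetilde Q}\big)\le2A|x_T-y|.
\]
When $|S|\le2$, Case 2 or Case 3 applies.

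\medskip\noindent\textit{Case 1: constant absolute risk aversion.} Let $\tau_\theta$ be the risk tolerance of type $\theta$. Its population mean $\overline\tau$ does not depend on the signal. Use the linear sharing rule of Wilson (1968):
\[
m_Q\equiv\exp(-\overline e/\overline\tau),\qquad y\equiv\frac{\tau_\theta}{\overline\tau}\big(\overline e-(p_{\widetilde Q}\cdot\overline e)\one\big)+(p_{\widetilde Q}\cdot x_t)\one .
\]
Conditions (B1) and (B2) hold. By (\ref{clear}), $\E[y\mid\ts]=\overline e$, which gives (B3).

\medskip\noindent\textit{Case 2: every cell is a singleton.} Let $m_{\{s\}}(\omega)\equiv p_s(\omega)/\phi_s(\omega)$, which lies in $[1/C,C]$. Since $u'$ decreases from $\infty$ to $0$, a unique $y$ satisfies (B1) and (B2). Given $\ts=s$, the expectation in (B3) is $p_s\cdot\overline e-\E[p_s\cdot x_t\mid\ts=s]=0$.

\medskip\noindent\textit{Case 3: there is one cell, with price $p$.} Index the distinct pairs $(u_\theta,e_\theta)$ by $i$, and let $f_i>0$ be their masses. I use an allocation that is efficient and preserves the value of each endowment at price $p$. Such allocations were studied by B\"uhlmann and Jewell (1979) and Gale and Sobel (1979). To construct one, let $G_i(c)\equiv\int_0^c\log u_i'$, and maximize
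\[
\sum_i\sum_\omega f_i\,p(\omega)\,G_i(y_i(\omega))\quad\text{subject to}\quad\sum_if_iy_i=\overline e\ \text{ and }\ p\cdot y_i=p\cdot e_i\ \text{ for all } i.
\]
The endowment is feasible, $G_i''\le-a$, and $p\ge\uq\one$. So a maximizer exists, and $|y_i|\le C$. The Lagrange conditions say that $\log u_i'(y_i(\omega))$ is a function of $i$ plus a function of $\omega$. Hence $u_i'(y_i)=k_im$, with $k_i$ and all $m(\omega)$ in $[1/C,C]$. Let $y$ be the portfolio $y_i$ of the trader's pair $i$.

Let $w\equiv y_i-e_i-\delta\one$, so that $p\cdot w<0$. A trader can abstain until date $t$ and then acquire $w$ in small steps, as in Lemma \ref{L5}, with failure probability at most $\delta$. The market closes before she finishes with probability at most $\delta+o(1)$. Her portfolio is bounded by $C$ throughout. Optimality at date $0$ gives, far enough along the sequence,
\[
\E[\ell(x_T(\tw))-\ell(y(\tw))\mid\theta]\le C\delta .
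\]
Apply (\ref{tan}), divide by $k_i$, and average over types:
\begin{equation}\label{zero}
\E[m(\tw)\psi(x_T(\tw)-y(\tw))]\le\E[m(\tw)(x_T(\tw)-y(\tw))]+C\delta=C\delta .
\end{equation}
The equality holds because $\E[x_T\mid\ts]=\overline e=\E[y\mid\ts]$. Markov's inequality gives the conclusion of Lemma \ref{L6}. This proves Theorem \ref{T2}.

\medskip
For Corollary \ref{C1}, repeat Case 3 with $m\equiv p/\phi$ and with $y_i$ equal to the Walrasian demand at price $p$. These demands are bounded by $C$. The equality in (\ref{zero}) now holds because $p\cdot\E x_T=p\cdot\overline e=p\cdot\E y$. Since $\psi$ is convex, $\psi(\E|x_T-y|)\le C\delta$. So both $\E|x_T-y|$ and the excess demand $\E y-\overline e$ are arbitrarily small when $\delta$ is small. Demand is continuous on the compact set of prices $p\ge\uq\one$. Hence, for small $\delta$, $(y_i)$ is within $\varepsilon/2$ of a Walrasian allocation and $\E|x_T-y|\le\varepsilon/2$. No sequence of equilibria can therefore violate the corollary. \qed

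\section{Proof of Theorem \ref{T3}}\label{AC}
Normalize $\sup u_\theta=0$. Let $U_\theta(x,s)\equiv\sum_\omega\phi_s(\omega)u_\theta(x(\omega))$, and let $\beta_t$ be the trader's belief about the signal. The relations (\ref{clear}) and (\ref{rec}) still hold. Let $g_t\equiv\Lambda_t-X_t\ge0$, which bounds the gain over autarky from any continuation plan. Since $\eta\E g_t=\gamma(\E X_t-\E X_{t+1})$, we have $\E g_t\to0$, and $\E\Lambda_t$ is bounded. Together with (\ref{clear}), this makes the laws of $x_t$ tight in $\R^\Omega_{++}$.

An informed trader can abstain for one date, so $V_{t+1}^s(x_t)\le U_{\theta_s}(x_t,s)+g_t/\gamma$. She therefore accepts $z$ whenever
\begin{equation}\label{acc2}
U_{\theta_s}(x_t-z,s)-U_{\theta_s}(x_t,s)>g_t/\gamma .
\end{equation}

Take any sequence of dates $t\to\infty$. Pass to a subsequence along which the law of $(\theta,x_t,\beta_t)$ converges to some $\rho$. By a diagonal argument, we may also assume that, for every $s$ and $j\ge0$, the law of $x_{t+j}$ given $\theta_s$ converges to some $\rho_j^s$, and $\pi^s_{t+j}(z)$ converges to some $\overline\pi_j^s(z)$ for every rational $z$. Supports are taken within the open orthant. It suffices to show that $x$ is riskless $\rho$-almost surely. Below, $v$ is a rational vector and $r$ is a positive rational number.

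\medskip\noindent\textit{Step 1: prices.} Fix $s$ and $j$. Let $q(x)$ be the gradient of $U_{\theta_s}(\cdot,s)$ at $x$, normalized to sum to one. Suppose $q\cdot v<0$ on a compact set $F$. For small $r$, the left side of (\ref{acc2}) at $z=rv$ is bounded away from zero near $F$. So $\overline\pi_j^s(rv)\ge\alpha\rho_j^s(F)$ for all small $r$.

Suppose instead that $q(x)\cdot v>0$ at some $x$ in the support of $\rho_0^s$. Then $\overline\pi_j^s(rv)=0$ for all small $r$. Otherwise informed traders near $x$ would gain a fixed amount over autarky by offering $rv$ at date $t+j$, contrary to $\E g_t\to0$.

Distinct probability vectors are separated by some $v$. These two facts therefore imply that $q$ takes a single value $p_s$ on the supports of all the $\rho_j^s$. They also imply that, for each $j$ and $v$ and all small $r$,
\begin{equation}\label{lim}
\overline\pi_j^s(rv)\ge\alpha/2\ \text{ if } p_s\cdot v<0,\qquad\overline\pi_j^s(rv)=0\ \text{ if }p_s\cdot v>0 .
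\end{equation}

\noindent\textit{Step 2: learning.} Choose $r_i\downarrow0$ so that $b_j^s(v)\equiv\lim_i\overline\pi_j^s(r_iv)$ exists for all $s$, $j$ and $v$. Call $s$ and $s'$ \textit{equivalent} if $b_j^s(v)-b_j^{s'}(v)\to0$ as $j\to\infty$ for every $v$. By (\ref{lim}), the signals in an equivalence class $Q$ have a common price $p_Q$.

If $s$ and $s'$ are not equivalent, then for some $v$ the difference $b_j^s(v)-b_j^{s'}(v)$ has a fixed sign and is bounded away from zero for infinitely many $j$. A trader can offer $r_iv$ at finitely many of the corresponding dates $t+j$ and count her trades. Given the signal, the outcomes are independent. By the law of large numbers, enough such dates distinguish $s$ from $s'$ with any desired accuracy, in the limit as $t\to\infty$ and then $i\to\infty$.

Fix a class $Q$ and $\epsilon>0$. Run these tests on disjoint sets of dates for all $s\in Q$ and $s'\notin Q$. Say that $Q$ \textit{passes} if some $s\in Q$ wins all of its tests. With enough dates, the limiting probability $P_s$ that $Q$ passes is at least $1-\epsilon$ for $s\in Q$, and at most $\epsilon$ for $s\notin Q$. The number of offers does not depend on $i$, so their total size vanishes as $i\to\infty$.

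\medskip\noindent\textit{Step 3: optimal portfolios.} Let $(\theta,x,\beta)$ be in the support of $\rho$, and let $Q$ be a class with $\beta(Q)>0$. I claim that $D\equiv\sum_{s\in Q}\beta(s)\nabla U_\theta(x,s)$ is proportional to $p_Q$. If not, choose $v$ with $p_Q\cdot v<0<D\cdot v$.

Let the trader run the tests at scale $r_{i'}$. If $Q$ passes, she offers $r_iv$ at one later date $t+j$. She makes no other trades. Let $t\to\infty$ and then $i'\to\infty$, divide her gain over autarky by $r_i$, and let $i\to\infty$. The limit is
\[
\gamma^{j+1}\frac\lambda2\sum_{s\in S}\beta(s)\,P_s\,b_j^s(v)\,\nabla U_\theta(x,s)\cdot v .
\]
For large $j$, the numbers $b_j^s(v)$ with $s\in Q$ are within $\epsilon$ of each other, and each is at least $\alpha/2$. The sum is then at least $(\alpha/2)D\cdot v-O(\epsilon)$, which is positive for small $\epsilon$. Fix in turn $\epsilon$, the tests, $j$, $i$ and $i'$. For large $t$, the gain is bounded away from zero on a neighborhood of $(\theta,x,\beta)$. That neighborhood has probability bounded away from zero, contrary to $\E g_t\to0$.

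\medskip\noindent\textit{Step 4: market clearing.} By Step 3 and concavity, $x$ is optimal in its budget set at price $p_Q$ under the belief $\beta(\cdot|Q)$. In particular, it is at least as good as $(p_Q\cdot x)\one$. Jensen's inequality, summed over the classes, gives
\[
\Phi(x,\beta)\equiv\sum_{s\in S}\beta(s)(\phi_s-p_s)\cdot x\ge0
\]
on the support of $\rho$, with equality only if $x$ is riskless. Without aggregate risk,
\[
\E\Phi(x_t,\beta_t)=\sum_s\mu(s)(\phi_s-p_s)\cdot\overline e_s=0 .
\]
Uniform integrability gives $\int\Phi\,d\rho=0$. Hence $x$ is riskless $\rho$-almost surely. \qed

\section*{References}
\begin{description}\small\setlength{\itemsep}{0pt}
\item Blouin, M. and R. Serrano (2001). A Decentralized Market with Common Values Uncertainty: Non-Steady States. \textit{Review of Economic Studies} 68.
\item B\"uhlmann, H. and W. Jewell (1979). Optimal Risk Exchanges. \textit{ASTIN Bulletin} 10.
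\item Camargo, B., D. Gerardi and L. Maestri (2020). Efficiency in Decentralised Markets with Aggregate Uncertainty. \textit{Economic Journal} 130.
\item Fudenberg, D. and D. Levine (1983). Subgame-Perfect Equilibria of Finite- and Infinite-Horizon Games. \textit{Journal of Economic Theory} 31.
\item Gale, David and J. Sobel (1979). Fair Division of a Random Harvest. In \textit{General Equilibrium, Growth, and Trade}. Academic Press.
\item Gale, Douglas (1986). Bargaining and Competition Part I: Characterization. \textit{Econometrica} 54.
\item Golosov, M., G. Lorenzoni and A. Tsyvinski (2014). Decentralized Trading with Private Information. \textit{Econometrica} 82.
\item Grossman, S. and J. Stiglitz (1980). On the Impossibility of Informationally Efficient Markets. \textit{American Economic Review} 70.
\item Milgrom, P. and N. Stokey (1982). Information, Trade and Common Knowledge. \textit{Journal of Economic Theory} 26.
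\item Ostrovsky, M. (2012). Information Aggregation in Dynamic Markets with Strategic Traders. \textit{Econometrica} 80.
\item Pei, H. (2024). Community Enforcement with Endogenous Records. arXiv preprint.
\item Reny, P. and M. Perry (2006). Toward a Strategic Foundation for Rational Expectations Equilibrium. \textit{Econometrica} 74.
\item Serrano, R. and O. Yosha (1993). Information Revelation in a Market with Pairwise Meetings: The One Sided Information Case. \textit{Economic Theory} 3.
\item Wilson, R. (1968). The Theory of Syndicates. \textit{Econometrica} 36.
\item Wolinsky, A. (1990). Information Revelation in a Market with Pairwise Meetings. \textit{Econometrica} 58.
\end{description}

\end{document}
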